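\documentclass[a4paper, oneside, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\vec}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\micro}{\widehat{\vec{w}}}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The existence of microscopic weightings]{A short proof of the existence theorem for microscopic weightings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roff and Willerton's theorem on the existence and value of the microscopic weighting on a finite metric space. Multiplying the weight equation by one explicit matrix turns it into a linear system that is non-singular at scale zero, and the theorem follows from the continuity of matrix inversion. The argument also applies when the distance matrix has concentration zero, a case that the original theorem excludes.
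\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{microscopic weighting}, a signed measure which records how the magnitude of a finite metric space is shared among its points as the space shrinks. It was introduced by Roff and Willerton \cite{RW}, whose main theorem gives a criterion for it to exist and a formula for it in terms of the distances. Our purpose is to prove that theorem in full, using only a second-order Taylor expansion and elementary linear algebra.

We first recall the definitions and state the theorem. We then describe the earlier work and the idea of the new proof.

\subsection{Weightings at small scales}

Throughout, \(X\) is a metric space with points \(x_1, \ldots, x_n\), where \(n \geq 1\). Its \define{distance matrix} \(D\), the entrywise square \(S = D \odot D\), and its \define{similarity matrix} \(Z(t)\) are the symmetric matrices with entries
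\[
D_{ij} = d(x_i,x_j), \qquad S_{ij} = d(x_i,x_j)^2, \qquad Z(t)_{ij} = e^{-t d(x_i,x_j)}.
\]
We write \(\one \in \R^n\) for the vector of ones, and call \(\one^\T \vec{x}\) the \define{mass} of \(\vec{x} \in \R^n\).

Following Leinster \cite{Leinster}, a \define{weighting} at scale \(t > 0\) is a solution of the weight equation
\begin{equation}\label{eq:weight}
Z(t) \vec{w}(t) = \one,
\end{equation}
and its mass is the \define{magnitude} \(\mu_X(t)\). The function \(\det Z(t)\) is analytic on \(\R\) and tends to \(1\) as \(t \to \infty\), so its zeros are isolated. Hence \eqref{eq:weight} has exactly one solution for all small \(t > 0\). The \define{microscopic weighting} is the limit \(\micro = \lim_{t \to 0} \vec{w}(t)\), if that limit exists. What makes this a delicate matter is that \(Z(0) = \one\one^\T\) has rank one.

\subsection{The existence theorem}

Roff and Willerton call \(\vec{v} \in \R^n\) a \define{gauging} for \(D\) if it has mass one and \(D\vec{v} = c\one\) for some \(c \in \R\). Any two gaugings have the same constant, as \(c = \vec{v}'^\T D \vec{v} = c'\). This constant is the \define{concentration} \(\con(D)\); when there is no gauging, one puts \(\con(D) = \infty\).

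Let \(\pi_0 \colon \R^n \to \ker(D)\) be the orthogonal projection and \(\iota_0 \colon \ker(D) \to \R^n\) the inclusion. Let \(D^\dagger\) be the Moore--Penrose pseudoinverse, which inverts \(D\) on \(\im(D)\) and vanishes on \(\ker(D)\). As usual, the unique endomorphism of the zero space counts as invertible.

\begin{theorem}[{Roff and Willerton \cite[Theorem~3.7]{RW}}]\label{thm:RW}
Assume that \(\con(D) \neq 0\) and that \(\pi_0 S \iota_0\) is invertible. Then \(X\) has a microscopic weighting exactly when \(\con(D) \neq \infty\), and in that case
\[
\micro = \con(D)(\vec{u} - \vec{u}'), \quad \text{where} \quad \vec{u} = D^\dagger \one \quad \text{and} \quad \vec{u}' = \iota_0 (\pi_0 S \iota_0)^{-1} \pi_0 S \vec{u}.
\]
\end{theorem}

When \(D\) is invertible, this can be proved by the determinant expansions that Roff and Yoshinaga use for \cite[Theorem~2.3]{RY}; see \cite[Remark~3.9]{RW}. The only proof of the full statement known to us is the original one \cite[\S3.1 and \S7]{RW}. There, necessity comes from differentiating \eqref{eq:weight}. For sufficiency, \(Z(t)\) is cut into four blocks along \(\im(D) \oplus \ker(D)\). One block is inverted using the Sherman--Morrison formula and a perturbation estimate, and then the whole matrix is inverted using a Schur complement. The inverses involved have poles of orders one and two, which must be followed through the calculation until they cancel.

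We keep the Taylor expansion from \cite{RW}, but we never compute or estimate \(Z(t)^{-1}\). Instead we multiply \eqref{eq:weight} by
\[
I - t^{-1} C + 2t^{-2} \Pi,
\]
where \(C\) and \(\Pi\) are two orthogonal projections that annihilate \(\one\). The right-hand side is unchanged, while the matrix on the left now converges to \(\one\one^\T + CD + \Pi S\). Necessity, sufficiency and the formula can all be read off from this one matrix.

Projecting away the leading term of a singular system and dividing by the parameter is a standard idea. It is a simple case of the reduction techniques of analytic perturbation theory, for which see Kato \cite[Chapter~II]{Kato} and Avrachenkov, Haviv and Howlett \cite{AHH}. In approximation theory, \(t \to 0\) is the \emph{flat limit} of Driscoll and Fornberg \cite{DF}, and Usevich and Barthelm\'e \cite{UB} use related rescalings, together with Schur complements, to find the limiting eigenvectors of kernel matrices. Our contribution is the choice of multiplier for the present problem. The proof uses no result from these works or from \cite{RW}.

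\subsection{Outline of the paper}

In Section~\ref{sec:system} we introduce the limiting linear system and describe its solutions. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:RW}. The argument naturally gives a little more, namely Theorem~\ref{thm:main}, in which \(\con(D) = 0\) is allowed. Section~\ref{sec:examples}, which is not needed for the proof, contains some consequences and an example.

\section{Gaugings as solutions of a linear system}
\label{sec:system}

This section contains the one piece of linear algebra that we need. Put
\[
K = \{ \vec{x} \in \R^n \mid \one^\T \vec{x} = 0 \text{ and } D\vec{x} = \zero \},
\]
and note that adding an element of \(K\) to a gauging gives another gauging. Let \(\pi \colon \R^n \to K\) be the orthogonal projection and \(\iota \colon K \to \R^n\) the inclusion. Define \(n \times n\) matrices
\[
C = I - \tfrac{1}{n} \one\one^\T, \qquad \Pi = \iota\pi, \qquad M = \one\one^\T + CD + \Pi S.
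\]
Both \(C\) and \(\Pi\) are symmetric projections, and \(\ker(C) = \R\one\). By the definition of \(K\) we have \(\one^\T \Pi = 0\) and \(D\Pi = 0\). Consequently
\begin{equation}\label{eq:relations}
C\one = \Pi\one = \zero \qquad \text{and} \qquad \Pi C D = \Pi D = 0.
\end{equation}

\begin{lemma}\label{lem:system}
For \(\vec{x} \in \R^n\) and \(s \in \R\), the equation \(M\vec{x} = s\one\) holds if and only if
\[
\one^\T \vec{x} = s, \qquad D\vec{x} \in \R\one \qquad \text{and} \qquad \pi S \vec{x} = \zero.
\]
In particular, the solutions of \(M\vec{x} = \one\) are the gaugings annihilated by \(\pi S\).
\end{lemma}

\begin{proof}
Suppose that \(M\vec{x} = s\one\). By \eqref{eq:relations}, multiplying by \(\one^\T\) gives \(\one^\T\vec{x} = s\), and multiplying by \(\Pi\) gives \(\Pi S \vec{x} = \zero\). What remains of the equation is \(CD\vec{x} = \zero\). The converse is immediate.
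\end{proof}

\section{Proof of the existence theorem}
\label{sec:proof}

We first prove the theorem with \(K\) in place of \(\ker(D)\) and with an arbitrary gauging in the formula. Then we check that this contains Roff and Willerton's statement.

\begin{theorem}\label{thm:main}
Let \(X\) be a finite metric space.
\begin{enumerate}
\item If \(X\) has a microscopic weighting \(\micro\), then \(\micro\) is a gauging for \(D\), so \(\con(D) \neq \infty\).
\item If \(D\) has a gauging \(\vec{v}\) and \(\pi S \iota\) is invertible, then \(X\) has the microscopic weighting
\begin{equation}\label{eq:formula}
\micro = \vec{v} - \iota (\pi S \iota)^{-1} \pi S \vec{v}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Taylor's theorem, applied to each entry, gives
\begin{equation}\label{eq:taylor}
Z(t) = \one\one^\T - tD + \tfrac{1}{2} t^2 S + O(t^3).
\end{equation}
Set \(M(t) = (I - t^{-1} C + 2t^{-2}\Pi) Z(t)\). By \eqref{eq:relations}, as \(t \to 0\) we have
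\[
Z(t) \to \one\one^\T, \qquad -t^{-1} C Z(t) \to CD, \qquad 2t^{-2} \Pi Z(t) \to \Pi S,
\]
so \(M(t) \to M\). Since \(C\one = \Pi\one = \zero\), the weight equation \eqref{eq:weight} implies that
\begin{equation}\label{eq:rescaled}
M(t) \vec{w}(t) = \one.
\end{equation}

For (1), let \(t \to 0\) in \eqref{eq:rescaled} to get \(M\micro = \one\), and apply Lemma~\ref{lem:system}.

For (2), we show that \(M\) is invertible. If \(M\vec{x} = \zero\), then Lemma~\ref{lem:system} gives \(\one^\T\vec{x} = 0\), \(\pi S\vec{x} = \zero\) and \(D\vec{x} = \lambda\one\) for some \(\lambda \in \R\). Pairing with the gauging,
\[
\lambda = \vec{v}^\T D \vec{x} = \con(D)\, \one^\T \vec{x} = 0.
\]
Thus \(\vec{x} \in K\), and the invertibility of \(\pi S \iota\) forces \(\vec{x} = \zero\). As \(M\) is invertible, so is \(M(t)\) for small \(t\), and by the continuity of inversion
\[
\vec{w}(t) = M(t)^{-1}\one \to M^{-1}\one.
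\]
Finally, the right-hand side of \eqref{eq:formula} is annihilated by \(\pi S\), and it is a gauging because it differs from \(\vec{v}\) by an element of \(K\). By Lemma~\ref{lem:system}, it equals \(M^{-1}\one\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RW}]
A vector of non-zero mass in \(\ker(D)\) could be rescaled to a gauging of concentration zero. So the assumption \(\con(D) \neq 0\) gives \(K = \ker(D)\), whence \(\pi = \pi_0\) and \(\iota = \iota_0\). The criterion for existence now follows from Theorem~\ref{thm:main}.

For the formula, let \(\vec{g}\) be a gauging. The vector \(\con(D)\vec{u} = D^\dagger D \vec{g}\) differs from \(\vec{g}\) by an element of \(\ker(D) = K\), so it too is a gauging. Taking \(\vec{v} = \con(D)\vec{u}\) in \eqref{eq:formula} yields \(\micro = \con(D)(\vec{u} - \vec{u}')\).
\end{proof}

\section{Consequences and an example}
\label{sec:examples}

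Two further results of \cite{RW} can be recovered in a few lines each. After recording them, we illustrate Theorem~\ref{thm:main} on a family that includes spaces of concentration zero.

\begin{remark}
Suppose that \(\micro\) exists. Then it is a gauging and \(\vec{w}(t)\) is bounded near zero. Multiplying \eqref{eq:weight} by \(\micro^\T\) and using \eqref{eq:taylor} gives \((1 - \con(D)\,t)\, \mu_X(t) = 1 + O(t^2)\), and so
\[
\mu_X(t) = 1 + \con(D)\, t + O(t^2).
\]
Hence \(\mu_X(t) \to 1\) and \(\mu_X'(0) = \con(D)\), as in \cite[Theorem~3.1]{RW}.
\end{remark}

\begin{remark}
Suppose that \(X\) is of strictly negative type, meaning that \(\vec{x}^\T D \vec{x} < 0\) for all \(\vec{x} \neq \zero\) of mass zero. Then \(K = \{\zero\}\). By Lemma~\ref{lem:system}, any \(\vec{x} \in \ker(M)\) has mass zero and satisfies \(\vec{x}^\T D \vec{x} = 0\), so \(M\) is invertible and \(M^{-1}\one\) is a gauging. Theorem~\ref{thm:main} then shows that \(X\) has a microscopic weighting, as in \cite[Theorem~4.11]{RW}.
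\end{remark}

\begin{example}
The five-point space \(P(a,b)\) of \cite[Example~2.12]{RW} has three points at mutual distance \(a\) and two points at distance \(b\), with all other distances equal to \(1\). Take \(b = 3/a\) and \(3/2 \leq a \leq 2\). Subtracting rows of \(D\) shows that a vector in \(\ker(D)\) is constant on each of the two groups of points, and it follows that \(\ker(D)\) is spanned by
\[
\vec{k} = (1,1,1,-a,-a)^\T.
\]

If \(a > 3/2\), then \(\vec{k}\) has mass \(3 - 2a \neq 0\). So \(\con(D) = 0\) and Theorem~\ref{thm:RW} does not apply. However, \(K = \{\zero\}\), and Theorem~\ref{thm:main} gives \(\micro = \vec{k}/(3-2a)\) at once. This value was found by computer algebra in \cite[Example~3.10]{RW}.

If \(a = 3/2\), then \(K = \R\vec{k}\) and \(\vec{v} = (0,0,0,\frac12,\frac12)^\T\) is a gauging. Here \(\vec{k}^\T S \vec{k} = 27/2\) and \(\vec{k}^\T S \vec{v} = -3\), so
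\[
\micro = \vec{v} + \tfrac{2}{9}\vec{k} = \bigl(\tfrac29, \tfrac29, \tfrac29, \tfrac16, \tfrac16\bigr)^\T,
\]
again in agreement with \cite[Example~3.10]{RW}.
\end{example}

\begin{remark}
Roff and Willerton ask for a formula for \(\micro\) when \(\con(D) = 0\) \cite[Remark~3.12]{RW}. Equation \eqref{eq:formula} supplies one whenever \(\pi S \iota\) is invertible; we make no claim about the value of \(\micro\) otherwise. That hypothesis cannot simply be deleted from the existence statement. Kitamura has found a space of finite, non-zero concentration with no microscopic weighting (see \cite[Remark~3.3]{RW}), and Pendyala \cite[Theorem~3.3 and its proof]{Pendyala} has found one of concentration zero.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AHH}
K.~E. Avrachenkov, M.~Haviv and P.~G. Howlett, \emph{Inversion of analytic matrix functions that are singular at the origin}, SIAM J. Matrix Anal. Appl. \textbf{22} (2001), 1175--1189.

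\bibitem{DF}
T.~A. Driscoll and B.~Fornberg, \emph{Interpolation in the limit of increasingly flat radial basis functions}, Comput. Math. Appl. \textbf{43} (2002), 413--422.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, Berlin, 1995.

\bibitem{Leinster}
T.~Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{Pendyala}
V.~S. Pendyala, \emph{Thirteen results in magnitude theory}, arXiv:2610.13958, 2026.

\bibitem{RW}
E.~Roff and S.~Willerton, \emph{The microscopic weighting on a metric space}, arXiv:2607.05349, version dated 2 November 2026.

\bibitem{RY}
E.~Roff and M.~Yoshinaga, \emph{The small-scale limit of magnitude and the one-point property}, arXiv:2312.14497.

\bibitem{UB}
K.~Usevich and S.~Barthelm\'e, \emph{Computing asymptotic eigenvectors and eigenvalues of perturbed symmetric matrices}, arXiv:2407.17047.

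\end{thebibliography}

\end{document}
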